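\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{\bf All-loop finiteness of Poisson-Lie T-dual\\ sigma models on supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study super Poisson-Lie T-dual sigma models to all orders of perturbation theory. The Drinfeld superdoubles considered are $\g\otimes A$, where $\g$ is a real form of $psl(n|n)$, $osp(2n+2|2n)$ or $D(2,1;\alpha)$ and $A$ is a commutative Frobenius algebra. For every $\g$-invariant generalized metric and every Lagrangian subalgebra, we show that the beta function vanishes at all loops once the background receives finite corrections. These corrections are globally defined and are polynomial in one matrix built from the classical background. If the subalgebra is unimodular, the model is conformally invariant. The examples include the super non-Abelian dual and the Yang-Baxter deformations of the principal chiral models, and the $\g$-valued models of four-dimensional Chern-Simons theory on the sphere. The result extends to dressing cosets, and so to the bi-Yang-Baxter model.
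\end{abstract}

\section{Introduction}

Sigma models on supergroups can be conformal without a Wess-Zumino term. The principal chiral model on a simple supergroup with vanishing Killing form has zero beta function at all loops \cite{BVW,BZV,Bab}, and the case $PSU(1,1|2)$ underlies string theory on $AdS_3\times S^3$. The same is known for current-current perturbations of the corresponding WZW models \cite{KQ} and for certain supercosets \cite{CCMS}. These all-order arguments use a supergroup of symmetries which acts transitively on the target, or an exact current algebra.

Poisson-Lie T-duality \cite{KS} relates models which need not have any isometry. Eghbali and Rezaei-Aghdam \cite{ER} extended it to supermanifolds and constructed a classical dual pair for each Lie super-bialgebra. They left open the study of conformal models of this kind. Examples have since been found and tested at one loop \cite{ER2}. For bosonic targets, the duality is compatible with renormalization at one loop \cite{one} and at two loops \cite{two}, and the two-loop flow of integrable models was computed in \cite{Has}. The background needs finite corrections from two loops on \cite{HLT}, and the doubled formalism behind the two-loop results meets an obstruction at order $\alpha'^3$ \cite{HW}. On supergroups with vanishing Killing form, Levine \cite{Lev} proved one-loop scale invariance for a large class of integrable deformations. To our knowledge, there is no all-order result for this class or for its Poisson-Lie duals.

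Here we prove finiteness at all loops for every model whose superdouble is a current algebra $\g\otimes A$ over such a superalgebra and whose generalized metric is $\g$-invariant. The Lagrangian subalgebra is arbitrary, so the result holds for all the dual models at once. We also prove conformal invariance when this subalgebra is unimodular.

The difficulty is that $\g$ is in general not a symmetry of the sigma model. It is, however, a symmetry of the constrained WZW model on the double, introduced by Tyurin and von Unge \cite{TvU}. We quantize that model first. Its anomalies are removed with the Duflo-Serganova functor \cite{DS}, whose use in sigma models is due to Candu, Creutzig, Mitev and Schomerus \cite{CCMS}. We then pass to the sigma model by a gauging whose anomaly can be computed exactly. The idea that renormalization should be performed on the double also underlies the Chern-Simons approach of \cite{Sev}.

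Section two sets up the renormalization of sigma models on supermanifolds. Section three states and proves the main theorem, and section four gives examples. Dressing cosets are treated in section five. The last section lists what remains open.

\section{Quantum scale invariance in sigma models on supermanifolds}

\subsection{The action principle}

The worldsheet is the Euclidean plane, with $\partial_+=\partial_z$ and $\partial_-=\partial_{\bar z}$ of weights $(1,0)$ and $(0,1)$. Fields take values in super vector spaces. Their components carry Grassmann coefficients, so we do not display the signs due to the grading. All our free actions have the form
\begin{equation}\label{free}
S_0=\int\Big(\tfrac12\la\partial_+x,\partial_-x\ra+p\cdot\partial_+\varphi\Big),
\end{equation}
where $x,\varphi$ are scalars and $p$ has weight $(0,1)$. The propagators are multiples of $\log|z|^2$ and $\partial_-\log|z|^2$. Each field $\Phi$ has an antifield $\Phi^*$ of complementary weight, and $(\,\cdot\,,\cdot\,)$ is the antibracket.

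We allow external fields, and coefficients which are differential forms on an auxiliary supermanifold. One-forms have ghost number one. A differential $\gamma$ acts locally on the external fields and as $d$ on forms. We also introduce an anticommuting M\"obius vector field $v$ on the worldsheet. Its divergence $\omega$ is an affine function of ghost number one. To study scale invariance alone, we take $\omega$ constant.

A \emph{local functional} is the integral of a density of weight $(1,1)$, modulo total derivatives. It is a formal series in $\hbar$ and in the above variables, and it contains $v$ only through $\omega$. We give degree one to fields, antifields, external fields, one-forms and $\omega$, and degree two to $\hbar$. An \emph{interaction} $I$ is an even local functional of ghost number zero whose terms of degree two are at most linear in the propagating fields.

To renormalize, multiply the vertices by cutoff functions of compact support, replace $|z|^2$ by $|z|^2+\epsilon^2$, and minimally subtract the one-particle irreducible (1PI) graphs \cite{Hepp}. This removes all lines from a vertex to itself. It keeps real couplings real, and the numerical factor of a graph does not depend on its internal indices. Let $Z(I)$ be the renormalized exponential of $-I/\hbar$, and let $\Gamma(I)=I+O(\hbar)$ be the sum of 1PI graphs. Primes denote derivatives with respect to $I$.

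Let $\delta_v$ be the Lie derivative along $v$, plus the operator which inserts one line carrying the variation of the propagator. For $\log|z-w|^2$, this variation is a multiple of $\omega(z)+\omega(w)$, which is smooth and solves the free equations. With the usual ghost transformation of $v$ included, the operator $\hat s=(S_0,\cdot\,)+\gamma+\delta_v$ therefore squares to zero.

We use the quantum action principle in the form of \cite{QAP}. There is a unique local functional $\B(I)$, of ghost number one, such that
\begin{equation}\label{qap}
\hat s\,Z(I)=Z'(I)\,\B(I),\qquad \B(I)=\gamma I+(S_0,I)+\tfrac12(I,I)+O(\hbar).
\end{equation}
We recall the proof, to show that it covers $\delta_v$ and the fields in \eqref{free}. If the vertices fall into two groups with disjoint supports, their product is the contraction of the two partial products with unrenormalized propagators. The operator $\hat s$ is a derivation of this contraction. For $(S_0,\cdot\,)$ this holds because propagators solve the free equations at distinct points, and for $\delta_v$ it holds by construction. Suppose $\B$ is known for fewer than $n$ vertices. The remaining difference of the two sides at order $n$ then vanishes unless all $n$ vertices coincide. It is therefore local, and it defines the next term of $\B$. Scaling fixes its weight, and Euclidean invariance implies that it contains $v$ only through $\omega$.

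Since $\B$ is local, the cutoff functions can be set equal to one in it. No infrared problem arises. Applying $\hat s$ to \eqref{qap} gives the consistency condition
\begin{equation}\label{cons}
\B'(I)\,\B(I)=0 .
\end{equation}
The Legendre transform of \eqref{qap} is the Zinn-Justin identity
\begin{equation}\label{zj}
\gamma\Gamma+(S_0,\Gamma)+\tfrac12(\Gamma,\Gamma)+\delta_v\Gamma=\Gamma'(I)\,\B(I),
\end{equation}
in which the insertion in $\delta_v\Gamma$ produces 1PI graphs only. Two properties follow directly from the graphs.
\begin{itemize}
\item[(P1)] $\B$ is equivariant under any Lie superalgebra which acts linearly on the fields and preserves $S_0$ and $\gamma$.
\item[(P2)] A vertex $C$ which is at most linear in the propagating fields lies in no 1PI graph with a loop. Hence $\Gamma(I+C)=\Gamma(I)+C$, and $C$ needs no cutoff function.
\end{itemize}
A graph with vertices $I_i$ has degree $2+\sum(\deg I_i-2)$. By (P2), only finitely many graphs contribute to $\B(I)$ in each degree.

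Let $\Psi$ be an odd local functional of ghost number $-1$ and degree at least three. The flow
\begin{equation}\label{flow}
\dot I=\B'(I)\Psi
\end{equation}
can be solved degree by degree. Its classical limit is the canonical transformation generated by $\Psi$. Differentiating \eqref{cons} along $\Psi$ shows that $\B(I)$ obeys a linear homogeneous equation along the flow. Thus the flow preserves the equation $\B(I)=0$. We call solutions related by such flows \emph{equivalent}.

\subsection{Sigma models}

Let $M$ be a supermanifold with an orthonormal coframe $e$, a metric $G=\la e,e\ra$ and a closed three-form $H$. Following Friedan \cite{Fri}, we expand around all constant maps $m\in M$ at once. Let $y_m(x)$ be the point reached from $m$ along the frame vector field with components $x$. Define the one-form $sx$ by requiring that $y_m(x)$ stay fixed when $m$ moves. If $S_\sigma$ is the sigma model action, put
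\begin{equation}\label{Fcl}
S_0+F_{cl}=S_\sigma[y_m(x)]+\int x^*\cdot sx .
\end{equation}
A \emph{quantization} is a solution $F=F_{cl}+O(\hbar)$ of $\B(F)=0$ at $\omega=0$, with $\gamma=d_M$. This equation says that the expansions around different points describe one theory.

The quantization is \emph{scale invariant} if it extends to a solution with constant $\omega$. It is \emph{conformally invariant} if it extends to a solution with affine $\omega$. The only term which can be added to $F$ is a field renormalization $\int\omega\,x^*\cdot\xi(x)$. The equation then contains the statement $\int\omega\,\Theta=0$, where $\Theta$ is the trace of the stress tensor modulo the field equations. For constant $\omega$ this gives
$$\Theta=\partial_+(U_\mu\partial_-x^\mu)+\partial_-(U'_\mu\partial_+x^\mu).$$
For affine $\omega$, the one-forms $U$ and $U'$ must be closed, so $\Theta=\partial_+\partial_-\phi(x)$. This is the usual condition for the trace to be cancelled by a dilaton \cite{Pol}.

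We now relate these definitions to the usual beta function. A \emph{covariant scheme} assigns a quantization $F[e,H]$ to every background. Its coefficients are universal polynomials in the structure functions of $e$, the components of $H$ and their derivatives, and a rotation of the frame changes it by an equivalence. The normal coordinate expansion of \cite{Fri} is the standard example. Let $\PP$ be an algebra of functions which contains these components and is closed under frame derivatives.

\begin{lemma}\label{scheme}
In a covariant scheme, every quantization with coefficients in $\PP$ is equivalent to $F[e_\hbar,H_\hbar]$, where the corrections to $e$ and $H$ have frame components in $\PP$. If the quantization is scale invariant, the beta function of this background is a Lie derivative.
\end{lemma}

\begin{proof}
Suppose two quantizations first differ by $\hbar^n(\Delta_0+\int x^*\cdot\Delta_1)$. The difference is closed under the classical differential. In particular, $\Delta_1$ is a closed one-form with values in formal vector fields, for the flat connection defined by $s$. This connection begins with $-e\cdot\partial/\partial x$. The formal Poincar\'e lemma is therefore algebraic and gives a primitive with coefficients in $\PP$. A flow \eqref{flow} removes $\Delta_1$.

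Now $\Delta_0$ is flat, so it is the Taylor expansion of a global symmetric tensor and a global closed three-form. Their components are read off at $x=0$ and lie in $\PP$. We absorb them in $(e,H)$, at the cost of a change of formal coordinates, and proceed to the next order.

Take $F=F[e_\hbar,H_\hbar]$ and $\omega$ constant. By \eqref{cons}, the coefficient of $\omega$ in $\B(F)$ is closed under $\B'(F)$. By the same argument, it is the variation of $F$ along some $\beta=(\delta G,\delta H)$, plus an exact term. This $\beta$ is the beta function of the scheme. Scale invariance means that the variation along $\beta$ is itself exact.

Variations along Lie derivatives are exact, by Cartan's formula. Conversely, at its lowest order in $\hbar$, an exact variation is the Lie derivative along the value of its generator at $x=0$. Subtracting this and repeating proves the last claim.
\end{proof}

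\section{Finite super Poisson-Lie T-dual sigma models}

\subsection{The models and the main result}

Let $\g$ be a real form of one of the simple Lie superalgebras
\begin{equation}\label{list}
psl(n|n)\ \ (n\ge2),\qquad osp(2n+2|2n)\ \ (n\geq1),\qquad D(2,1;\alpha),
\end{equation}
with a nondegenerate even invariant form. Let $A$ be a finite dimensional commutative real algebra with unit. Suppose it has a linear form $\tr$ for which the pairing $\tr(ab)$ is nondegenerate, and choose an orthogonal decomposition $A=A_+\oplus A_-$. We set
$$\dd=\g\otimes A,\qquad V_\pm=\g\otimes A_\pm ,$$
and write $\la\,\cdot\,,\cdot\,\ra$ for the product form on $\dd$ and $P_\pm$ for the projections on $V_\pm$. The decomposition $\dd=V_+\oplus V_-$ is the generalized metric.

Let $\kk=\kk^\perp$ be any Lagrangian subalgebra of $\dd$. Let $K\subset D$ be the corresponding supergroups; if $K$ is not closed, $D/K$ denotes a local quotient. Write $\kk_m$ for the stabilizer of $m\in D/K$. The target $M$ is the open set on which $\kk_m$ is transverse to $V_+$, and hence also to $V_-$. There,
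$$\kk_m=\iota(V_-),\qquad \iota\,t=t+O(m)\,t,$$
where $O(m):V_-\to V_+$ is an isomorphism reversing the sign of the form. In particular $O^{-1}=-O^T$.

Let $\PP$ be the algebra of polynomials in the entries of $O$. The derivative of $O$ along $t\in\dd$ is $(P_+-OP_-)\ad_t\iota$, so $\PP$ is closed under these derivatives. The action of $V_\pm$ trivializes $TM$, and we let $e_\pm:TM\to V_\pm$ be the inverse maps. We put $e=e_+$, so that $e_-=-O^{-1}e$.

We normalize the WZW action by the Polyakov-Wiegmann identity
\begin{equation}\label{pw}
S_W[lh]=S_W[l]+S_W[h]+\int\la l^{-1}\partial_-l,\partial_+h\,h^{-1}\ra .
\end{equation}
For a field $y=l\cdot m$ with values in $M$, the Poisson-Lie sigma model is
\begin{equation}\label{sigma}
S_\sigma[y]=S_W[l]+\int\la e_+(\partial_+y)-\partial_+l\,l^{-1},\ \partial_-l\,l^{-1}\ra .
\end{equation}
By \eqref{pw}, it is independent of the lift $l$ and of the constant point $m$. Its metric is $\la e,e\ra$.

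Suppose $\kk$ has a complementary Lagrangian subalgebra, and take $l$ in the corresponding subgroup. Then $S_W$ vanishes, and \eqref{sigma} becomes the model of \cite{ER} with background $(E^{-1}+\Pi)^{-1}$, up to normalization. Exchanging the two subalgebras gives its dual.

\begin{theorem}\label{main}
For all $\g$, $A$, $A_\pm$ and $\kk$ as above, the model \eqref{sigma} has a scale invariant quantization on $M$ with coefficients in $\PP$. Thus in any covariant scheme there is a background
$$G+\sum_{n\ge1}\hbar^nG_n,\qquad H+\sum_{n\ge1}\hbar^nH_n,$$
whose beta function vanishes to all orders up to a diffeomorphism, and the frame components of $G_n$ and $H_n$ are polynomials in $O$. If $\str_\kk\ad_t=0$ for all $t\in\kk$, the quantization can be chosen conformally invariant.
\end{theorem}

The global and polynomial form of the corrections is an essential part of the statement. In a small coordinate patch, an analytic one-loop solution can always be corrected by solving linear differential equations. The theorem gives corrections on all of $M$, which are regular wherever the classical background is regular. The proof takes the rest of this section.

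\subsection{Null tensors}

Complexify $\g$. An odd $q\in\g$ with $[q,q]=0$ is a differential on every $\g$-module. Its cohomology $H_q$ commutes with tensor products and duals \cite{DS,CCMS}. In each case of \eqref{list}, we can choose $q$ so that the Lie superalgebra $H_q(\g)$ is \emph{nonzero and Abelian}:
\begin{itemize}
\item For $osp(2n+2|2n)$, choose $q$ whose cohomology on the vector representation is $\mathbb C^{2|0}$. Then $H_q(\g)=so(2)$.
\item For $psl(n|n)$, choose $q$ whose cohomology on $\mathbb C^{n|n}$ is $\mathbb C^{1|1}$. Then $H_q(gl(n|n))=gl(1|1)$. The identity and the supertrace survive in cohomology, so $H_q(\g)=psl(1|1)=\mathbb C^{0|2}$.
\item For $D(2,1;\alpha)$, take the root vector of $\mu=\varepsilon_1+\varepsilon_2+\varepsilon_3$. The image of $\ad_q$ is spanned by the coroot of $\mu$ and the root vectors of $\mu$, $2\varepsilon_i$ and $\mu-2\varepsilon_i$. It has dimension $8$. Since $\dim\g=(9|8)$, we get $H_q(\g)=\mathbb C^{1|0}$.
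\end{itemize}

Call a tensor or a functional \emph{null} if it is $\g$-invariant and $q$-exact. An equivariant multilinear map gives a null result when its arguments are invariant and at least one of them is null.

\begin{lemma}\label{null}
The structure constants of $\g$ form a null tensor. A null tensor with at most two indices in $\g$ is zero.
\end{lemma}

\begin{proof}
The class of the bracket is the bracket of $H_q(\g)$, which is zero. There are no exact scalars, and $\g$ has no invariant vectors. An odd invariant two-tensor would make $\g$ isomorphic to its parity reverse, which is impossible since its superdimension is nonzero. By Schur's lemma, an even one is a multiple of the invariant form. This form induces a nondegenerate form on $H_q(\g)\neq0$, so no nonzero multiple of it is exact.
\end{proof}

The lemma applies equally to indices in $\dd$ or $V_\pm$, since these are sums of copies of $\g$. In particular, the Killing form of $\dd$ is null and so vanishes.

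\subsection{The model on the superdouble}\label{double}

Take fields $l=e^X\in D$ and $Y\in V_-$, the latter of weight $(0,1)$. Take also external $\dd$-valued fields $a$, of weight $(1,0)$, and $c$, a scalar ghost. Consider
\begin{equation}\label{S}
S=S_W[l]+\int\Big(\la a,l^{-1}\partial_-l\ra+\la Y,J\ra\Big),\qquad J=\partial_+l\,l^{-1}+l\,a\,l^{-1}.
\end{equation}
At $a=0$, this is the constrained model of \cite{TvU}. The transformations
\begin{equation}\label{brst}
sl=lc,\qquad sY=0,\qquad sa=-\partial_+c+[a,c],\qquad sc=-\tfrac12[c,c]
\end{equation}
square to zero and leave $J$ invariant. By \eqref{pw},
$$sS=\Xi,\qquad \Xi=\int\la a,\partial_-c\ra .$$

The free action is $S_0=\int(\frac12\la\partial_+X,\partial_-X\ra+\la Y,\partial_+X\ra)$. It has the form \eqref{free}, with $p=Y+\frac12P_-\partial_-X$. Let $\gamma=s$ on $a$ and $c$, and put
$$S_0+I_{cl}=S+\int X^*\cdot sX .$$
The part of $I_{cl}$ of degree two is
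$$I_{(2)}=\int\big(\la a,\partial_-X\ra+\la Y,a\ra+X^*\cdot c\big),$$
which is linear in the propagating fields. All other terms contain a bracket, so $I_{cl}-I_{(2)}$ is null. The subalgebra $\kk$ has not entered, and $\g$ acts linearly on all the fields.

\begin{lemma}\label{lemdouble}
For affine $\omega$, there are null functionals $I_n$ such that $I=I_{cl}+\sum_{n\geq1}\hbar^nI_n$ satisfies $\B(I)=\Xi$.
\end{lemma}

\begin{proof}
We first show that the classical differential $\delta=\gamma+(S_0+I_{cl},\cdot\,)$ has no cohomology on null functionals. Put $j=a+\partial_+X$. The degree preserving part $\delta_0$ of $\delta$ acts by
$$\delta_0X=c,\qquad \delta_0c=\delta_0j=\delta_0Y=0,$$
$$\delta_0X^*=\pm(\partial_-j+\partial_+Y),\qquad \delta_0Y^*=\pm P_-j .$$
Let $h$ be the derivation which sends $c$ to $X$ and kills $X$, $j$, $Y$ and the antifields. It commutes with $\g$, and $h\delta_0+\delta_0h$ counts the factors $X$ and $c$.

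A term without such factors is made of $j$, $Y$, $Y^*$, $X^*$ and $\omega$. Each of the first four has nonzero weight, and the total weight is $(1,1)$. So the coefficient of this term has at most two indices, and it vanishes by Lemma \ref{null} if the term is null. Hence every $\delta_0$-closed null functional is $\delta_0$ of a null functional. Induction on the degree gives the same statement for $\delta$.

Now suppose that $I_1,\dots,I_{n-1}$ have been found, so that
$$\B(I)=\Xi+\hbar^n\mathcal O+O(\hbar^{n+1}).$$
By (P2), $\B(I_{(2)})$ has no quantum correction. Every contribution to $\mathcal O$ therefore contains a vertex from $I-I_{(2)}$, and $\mathcal O$ is null by (P1). The functional $\Xi$ contains only external fields, so $\B'(I)\Xi=\gamma\Xi=0$. Then \eqref{cons} gives $\delta\mathcal O=0$. Thus $\mathcal O=-\delta I_n$ with $I_n$ null, and adding $\hbar^nI_n$ to $I$ removes the breaking. The homotopy $h$ is real, so $I_n$ is real.
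\end{proof}

\subsection{Gauging the Lagrangian subalgebra}\label{gauging}

We now bring in the point $m\in M$. In the solution of Lemma \ref{lemdouble}, substitute
\begin{equation}\label{subst}
a=\iota\,\hat a,\qquad c=\iota\,\hat c-e,\qquad \hat a,\hat c\in V_- .
\end{equation}
Let $s$ act as $d$ on forms on $M$, and define
$$s\hat a=-\partial_+\hat c+P_-[a,c],\qquad s\hat c=-\tfrac12P_-[c,c].$$
Then the last two equations of \eqref{brst} still hold. Indeed, their two sides have the same $V_-$ components by definition. They also agree modulo $\kk_m$, because $d\iota\equiv[e,\iota]$ and $de\equiv\frac12[e,e]$ modulo $\kk_m$. Since $\kk_m\cap V_+=0$, they are equal. Moreover $\Xi$ becomes zero, since $a$ and $\partial_-c$ lie in the isotropic space $\kk_m$.

Make $\hat c$ a propagating field. Add an antighost $b$ of weight $(0,1)$, and regard $\hat a$ as the antifield of $b$. This is the gauge $\hat a=0$. From now on $\gamma=d_M$. Add the ghost action
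$$\int\big(b\cdot s\hat a+\hat c^*\cdot s\hat c\big)=-\int b\cdot\partial_+\hat c+I_{gh},$$
whose first term we include in $S_0$.

\begin{lemma}\label{ghost}
$\B(I+I_{gh})=0$ for constant $\omega$. If $\kk$ is unimodular, this also holds for affine $\omega$.
\end{lemma}

\begin{proof}
A vertex containing $b$ has exactly one $b$-leg, and its other propagating legs are $\hat c$-legs. In a 1PI graph with a loop, it has at least two internal legs. It therefore has at least as many internal $\hat c$-legs as $b$-legs. The total numbers of these legs are equal, so no vertex without $b$ has an internal $\hat c$-leg. A 1PI graph with a ghost line is thus a single loop of vertices containing $b$. The same counting applies with an insertion of $\B(I)$ or $\B(I_{gh})$. Hence
$$\Gamma(I+I_{gh})=\Gamma(I)+\Gamma(I_{gh}),$$
where $\Gamma(I)$ is computed with $c$ external, and $\Gamma(I_{gh})-I_{gh}$ is a one-loop functional of $\hat a$.

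Insert this in \eqref{zj}. The operator $d_M$ and the bracket with the ghost action together act on $\Gamma(I)$ as the differential $\gamma$ of section \ref{double}. The identity therefore splits, and
$$\B(I+I_{gh})=\Xi+\B(I_{gh})=\B(I_{gh}).$$

The classical part of $\B(I_{gh})$ vanishes because $s^2=0$. Its quantum part is of one-loop order and contains neither $b$ nor $\hat c^*$. Weight and ghost number allow only terms of the types $\hat a\,\partial_-\hat c$ and $\hat a\,\partial_-\omega$. They come from the ghost loops with two vertices and with one vertex, respectively. So, for some numerical constants $\kappa_1$ and $\kappa_2$,
\begin{equation}\label{anom}
\B(I_{gh})=\hbar\int\Big(\kappa_1\str_{\kk_m}(\ad_a\ad_{\partial_-c})+\kappa_2\,\partial_-\omega\,\str_{\kk_m}\ad_a\Big).
\end{equation}
Since $\dd/\kk_m\cong\kk_m^*$, the Killing form of $\kk_m$ is half the restriction of that of $\dd$. The first term therefore vanishes. The second vanishes if $\omega$ is constant or $\kk$ is unimodular.
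\end{proof}

\subsection{Reduction to the sigma model}\label{reduction}

It remains to remove the extra fields. We first do this classically. Put $y=l\cdot m$, and define new variables by
\begin{equation}\label{new}
y=e^x\cdot m,\quad \varphi=P_-X,\quad \chi=s\varphi,\quad u=P_-J,\quad w=Y+e_-(\partial_-y),
\end{equation}
with $x\in V_+$. By \eqref{subst}, $sy=0$. Consequently
$$s\varphi=\chi,\qquad s\chi=su=sw=0,$$
and $sx$ is the one-form in \eqref{Fcl}.

Since $lal^{-1}\in\kk_y$, we have $J=e_+(\partial_+y)+\iota_yu$. Since $\partial_-l\,l^{-1}-e_-(\partial_-y)\in\kk_y$, we also have
$$\la\iota_yu,\partial_-l\,l^{-1}\ra=\la u,e_-(\partial_-y)\ra .$$
Substituting $lal^{-1}=J-\partial_+l\,l^{-1}$ in \eqref{S} now gives
\begin{equation}\label{split}
S=S_\sigma[y]+\int\la w,u\ra .
\end{equation}

The terms of degree one in \eqref{new} are
\begin{equation}\label{lin}
x=P_+X-O\varphi,\qquad \chi=\hat c,\qquad u=\hat a+\partial_+\varphi,\qquad w=Y-O^{-1}\partial_-x .
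\end{equation}
This linear map is invertible. So \eqref{new} is its composition with a formal transformation tangent to the identity, which has a logarithm. The lift of that logarithm to the antifields is generated by a local functional $\Psi$ of degree at least three, with coefficients in $\PP$. We apply the corresponding flow \eqref{flow} to the solution of Lemma \ref{ghost}. From now on, $x,\varphi,\chi,u,w$ denote the linear variables \eqref{lin}, and stars denote their conjugates.

The derivative $d'$ along $M$ at fixed values of these variables is $d'=d+(C,\cdot\,)$, where
$$C=\int\big(X^*\cdot dO\,\varphi+Y^*\cdot d(O^{-1})\,\partial_-x\big).$$
For an interaction $F$ of the field $x$ alone, define an interaction $I_F$ of the full theory by
\begin{equation}\label{IF}
S_0+I_F=\int\Big(\tfrac12\la\partial_+x,\partial_-x\ra+\la w,u\ra+\varphi^*\cdot\chi\Big)+C+F .
\end{equation}
By \eqref{split}, the solution obtained from the flow has classical limit $I_{F_{cl}}$.

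Let $\Gamma_\sigma$ and $\B_\sigma$ denote the operations of section two for the field $x$ alone, with $\gamma=d'$. We claim that
\begin{equation}\label{embed}
\B(I_F)=\B_\sigma(F).
\end{equation}
In the original variables,
$$I_{F=0}=\int\big(\la a,\partial_-X\ra+\la Y,a\ra+X^*\cdot\iota\hat c\big)+C,$$
so (P2) applies to it. The conjugate $x^*$ is a combination of $X^*$ and $\partial_-Y^*$, and does not propagate. The field $x$ has the same propagator as $P_+X$, because $\varphi$ has no contraction with $X$. Hence
$$\Gamma(I_F)=I_{F=0}+\Gamma_\sigma(F).$$
By \eqref{IF}, $S_0+I_{F=0}$ satisfies the classical master equation. The operator $d+(S_0+I_{F=0},\cdot\,)$ acts on functionals of $x$ and $x^*$ as $d'$ plus the free differential of $x$. So \eqref{zj} reduces to the same identity for $\Gamma_\sigma(F)$, which proves \eqref{embed}.

We finish by induction on $\hbar$. Suppose that our solution has been brought to the form $I_F+\hbar^n\Delta+O(\hbar^{n+1})$, with $n\geq1$. By \eqref{embed},
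$$\B_\sigma(F)+\hbar^n\delta\Delta=O(\hbar^{n+1}),\qquad \delta=d+(S_0+I_{F_{cl}},\cdot\,).$$
The differential $\delta$ preserves the space of functionals of $x$ and $x^*$. On the other variables it acts, up to signs, by
\begin{equation}\label{pairs}
\varphi\mapsto\chi,\qquad \chi^*\mapsto\varphi^*,\qquad w^*\mapsto u,\qquad u^*\mapsto w .
\end{equation}
Let $h'$ be the derivation which reverses these four arrows. Then $h'\delta+\delta h'$ counts the eight variables in \eqref{pairs}.

Since $\B_\sigma(F)$ contains none of them, the part of $\Delta$ which contains them is closed, and hence exact. Thus $\Delta=\Delta_0+\delta\Psi$, where $\Delta_0$ depends only on $x$, $x^*$, $\omega$ and forms. We add $\hbar^n\Delta_0$ to $F$ and remove the rest by the flow of $-\hbar^n\Psi$.

In the limit we obtain $F=F_{cl}+O(\hbar)$ with $\B_\sigma(F)=0$. This holds for constant $\omega$ in general, and for affine $\omega$ if $\kk$ is unimodular. Every step keeps the coefficients in $\PP$. Together with Lemma \ref{scheme}, this proves Theorem \ref{main}. \hfill$\square$

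\section{Examples}

The classical identifications below are known; see \cite{Kl,LV} for the bosonic forms. We write $\mathsf G$ for the supergroup of $\g$. For $\mathsf G=PSU(1,1|2)$, Cases A and B give deformations and duals of the sigma model used for $AdS_3\times S^3$ in \cite{BVW}.

\subsection{Case A}

Let $A=\mathbb R[\varepsilon]/(\varepsilon^2)$, with $\tr1=k$ and $\tr\varepsilon=1$. Let $A_+$ be spanned by $1+\kappa\varepsilon$, where $k+2\kappa\ne0$. For $\kk=\varepsilon\g$, the action \eqref{sigma} is the principal chiral model with a Wess-Zumino term. We recover the result of \cite{BVW,BZV,Bab}.

For $k=0$ we may instead take $\kk=\g$. This gives the super non-Abelian dual of the principal chiral model, which is the duality of type $(\g,I)$ in \cite{ER}. Since $\g$ is unimodular, \emph{this dual is conformally invariant to all orders}.

For $k=0$ we may also take $\kk=\{rt+\varepsilon t:t\in\g\}$, where $r$ is an antisymmetric solution of the classical Yang-Baxter equation. This gives the homogeneous Yang-Baxter deformations. All of them are finite, and they are conformal when $r^{ab}[t_a,t_b]=0$.

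\subsection{Case B}

Let $A=\mathbb C$, with $\tr$ proportional to the imaginary part. Let $\kk=\{(r-i)t:t\in\g\}$, where the antisymmetric operator $r$ satisfies
$$[rt,rt']-r\big([rt,t']+[t,rt']\big)=[t,t'] .$$
This is the $\eta$-deformation. \emph{It is finite to all orders for every such $r$}. It is conformal when $r$ is unimodular, as happens for the Drinfeld-Jimbo matrices of fully fermionic Dynkin diagrams \cite{HS}. Its Poisson-Lie dual has $\kk=\g$, so the dual is always conformal.

The algebra $A=\mathbb R\oplus\mathbb R$, with $\tr(a,b)=k(a-b)$ and $\kk$ diagonal, gives the $\lambda$-deformation. Its conformal invariance agrees with the exact marginality of the current-current perturbation discussed in \cite{KQ}.

\subsection{Case C}

Consider four-dimensional Chern-Simons theory with a rational one-form which has a double pole at infinity. Let $A$ be the real algebra of jets at the finite poles, and let $\tr$ be the sum of residues against the one-form. Divide the zeros into two groups of equal total multiplicity. Let $A_\pm$ consist of the jets of rational functions which vanish at infinity and have poles bounded by the zeros of the respective group. The residue theorem makes $A_+$ and $A_-$ orthogonal.

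These data give the integrable models of Lacroix and Vicedo \cite{LV}, and $\kk$ is the boundary condition at the poles. By Theorem \ref{main}, for $\g$ as in \eqref{list} these models are finite to all orders, for any number and order of poles and any Lagrangian boundary condition.

\section{Super dressing cosets}

Now suppose that $\tr1=0$, that $A_-=A_+^\perp$, and that $A_+\cap A_-=\mathbb R1$. Then $V_+\cap V_-$ is the isotropic subalgebra $\g\otimes1$, with supergroup $\mathsf G\subset D$. Choose complements
$$A_+=\mathbb R1\oplus A_0,\qquad A=A_+\oplus A',$$
and put $V_0=\g\otimes A_0$ and $V'=\g\otimes A'$.

On the open set $M$ where $\kk_m\oplus V_+=\dd$, the space $\kk_m$ is the graph of a map $O:V'\to V_+$. The action \eqref{sigma} is still defined there, and it is gauge invariant under $\mathsf G$. It describes a dressing coset \cite{KS2}. We fix the gauge by a submanifold $N\subset M$ complementary to the orbits. The $V_0$ component of $e$ is an orthonormal coframe on $N$. Let $\PP$ now be generated by the entries of $O$, the components of $e$ along $N$, and their derivatives.

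\begin{theorem}\label{dress}
The conclusions of Theorem \ref{main} hold for the sigma model on $N$.
\end{theorem}

\begin{proof}
We follow section three, with $P_-$ replaced by the projection $P'$ on $V'$ along $V_+$. We keep $Y\in V_-$, which pairs nondegenerately with $V'$. Three changes are needed.

\emph{(i) Gauge fixing.} By \eqref{pw}, the action \eqref{S} is invariant under
$$l\to kl,\qquad Y\to kYk^{-1}-\partial_-k\,k^{-1},\qquad k(z,\bar z)\in\mathsf G .$$
We use this to take $X\in V_0\oplus V'$. The transformations $sX$ and $sY$ acquire compensating terms, and we include $Y^*\cdot sY$ in $I_{cl}$. The free action still has the form \eqref{free}, and the terms of degree at least three are still null.

\emph{(ii) The model on the superdouble.} The homotopy $h$ now removes $X$ and the components of $c$ in $V_0\oplus V'$. The component $c_\g$ in $\g\otimes1$ remains.

Let $\partial_t$ be the derivative with respect to a constant shift of $c_\g$ by $t$. Then $\partial_tI_{cl}=\int\Phi^*\cdot(t\Phi)$ generates the linear action of $\g$ on the fields. The anticommutator of $\partial_t$ and $\gamma$ generates its action on $a$ and $c$. We require the corrections $I_n$ to be null and to satisfy $\partial_tI_n=0$. This space of functionals is preserved by $\delta$ and $h$.

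By (P2), $\partial_t\Gamma(I)=\partial_tI_{cl}$. Applying $\partial_t$ to \eqref{zj} therefore gives, on the left, the $\g$-variation of $S_0+\Gamma$, which is zero. Hence $\partial_t\B(I)=0$, and the breaking $\mathcal O$ lies in the same space.

Consider a term of ghost number one which is not removed by $h$. If it is not a total derivative, it contains one of $j$, $Y$, $Y^*$, $X^*$. We can move all derivatives off these fields, and the resulting expression is unique. The condition $\partial_t\mathcal O=0$ then excludes undifferentiated $c_\g$. Every remaining field carries weight, so there are at most two of them, and the term vanishes by Lemma \ref{null}. Thus Lemma \ref{lemdouble} holds.

\emph{(iii) Gauging and reduction.} In \eqref{subst}, we take $\hat a,\hat c\in V'$ and pull all forms back to $N$. The proof of Lemma \ref{ghost} is unchanged.

In \eqref{new}, we evaluate $y$, $u$ and $w$ after the $\mathsf G$ transformation which brings $l\cdot m$ into $N$. They are then $s$-invariant, and \eqref{split} holds. We let $x\in V_0$ be the formal coordinate of $y$ on $N$.

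At degree one, $x$ is the $V_0$ component of $X-O\varphi$. We still have $u=\hat a+\partial_+\varphi$ and $\chi=\hat c$, and $w-Y$ is linear in $\partial_-X$. Hence $x^*$ does not propagate, $x$ has the free propagator on $V_0$, and $C$ is linear in $X$. These are the facts used to prove \eqref{embed}, and the final induction is unchanged.
\end{proof}

For $A=\mathbb C\oplus\mathbb C$, one obtains the bi-Yang-Baxter model and its version with a Wess-Zumino term \cite{Kl2,LiV}. For the former, one copy of $\mathsf G$ in $\mathsf G\times\mathsf G$ gives a global gauge slice. More generally, Theorem \ref{dress} covers the models of Liniado and Vicedo \cite{LiV}, in which the one-form of Case C need not have a double pole.

\section{Conclusion}

We have shown that the all-loop finiteness of the principal chiral models on the supergroups \eqref{list} extends to all super Poisson-Lie models on $\g\otimes A$ with $\g$-invariant generalized metric. It extends also to their dressing cosets by the diagonal subgroup. The only anomaly which survives in the construction is the one-loop trace term in \eqref{anom}. It does not affect scale invariance, and it vanishes for unimodular $\kk$. This term is the familiar obstruction to non-Abelian duality \cite{AAL}.

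The results are statements about formal series in $\hbar$. The proof determines the corrections recursively, but we have not summed them, and we make no claim about quantum integrability. The argument needs an odd element $q$ which preserves the generalized metric and has Abelian cohomology. It therefore does not cover the $\mathbb Z_4$ coset for $AdS_5\times S^5$, whose isotropy group is bosonic. Finiteness of its deformations at all loops remains open.

\begin{thebibliography}{99}
\bibitem{BVW} N. Berkovits, C. Vafa and E. Witten, \emph{Conformal field theory of AdS background with Ramond-Ramond flux}, hep-th/9902098.
\bibitem{BZV} M. Bershadsky, S. Zhukov and A. Vaintrob, \emph{$PSL(n|n)$ sigma model as a conformal field theory}, hep-th/9902180.
\bibitem{Bab} A. Babichenko, \emph{Conformal invariance and quantum integrability of sigma models on symmetric superspaces}, hep-th/0611214.
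\bibitem{KQ} A. Konechny and T. Quella, \emph{Non-chiral current algebras for deformed supergroup WZW models}, arXiv:1011.4813; T. Quella and V. Schomerus, \emph{Superspace conformal field theory}, arXiv:1307.7724.
\bibitem{CCMS} C. Candu, T. Creutzig, V. Mitev and V. Schomerus, \emph{Cohomological reduction of sigma models}, arXiv:1001.1344.
\bibitem{KS} C. Klim\v c\'\i k and P. \v Severa, \emph{Dual non-Abelian duality and the Drinfeld double}, hep-th/9502122.
\bibitem{ER} A. Eghbali and A. Rezaei-Aghdam, \emph{Poisson-Lie T-dual sigma models on supermanifolds}, arXiv:0901.1592.
\bibitem{ER2} A. Eghbali and A. Rezaei-Aghdam, arXiv:1107.2041 and arXiv:1303.4069; A. Eghbali, M. Hosseinpour-Sadid and A. Rezaei-Aghdam, arXiv:2609.30426.
\bibitem{one} G. Valent, C. Klim\v c\'\i k and R. Squellari, arXiv:0902.1459; K. Sfetsos and K. Siampos, arXiv:0904.4248.
\bibitem{two} F. Hassler and T. Rochais, arXiv:2007.07897; R. Borsato and L. Wulff, arXiv:2007.07902; T. Codina and D. Marqu\'es, arXiv:2007.09494.
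\bibitem{Has} F. Hassler, \emph{RG flow of integrable $\mathcal E$-models}, arXiv:2012.10451.
\bibitem{HLT} B. Hoare, N. Levine and A. A. Tseytlin, arXiv:1907.04737 and arXiv:1910.00397.
\bibitem{HW} S. Hronek and L. Wulff, \emph{$O(D,D)$ and the string $\alpha'$ expansion: an obstruction}, arXiv:2012.13410.
\bibitem{Lev} N. Levine, \emph{Universal 1-loop divergences for integrable sigma models}, arXiv:2209.05502.
\bibitem{TvU} E. Tyurin and R. von Unge, \emph{Poisson-Lie T-duality: the path-integral derivation}, hep-th/9512025.
\bibitem{DS} M. Duflo and V. Serganova, \emph{On associated variety for Lie superalgebras}, math/0509198.
\bibitem{Sev} P. \v Severa, \emph{Poisson-Lie T-duality as a boundary phenomenon of Chern-Simons theory}, arXiv:1602.05126; J. Pulmann, P. \v Severa and D. R. Youmans, arXiv:2009.00509.
\bibitem{Hepp} K. Hepp, \emph{Proof of the Bogoliubov-Parasiuk theorem on renormalization}, Commun. Math. Phys. 2 (1966) 301.
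\bibitem{QAP} F. Brennecke and M. D\"utsch, arXiv:0705.3160 and arXiv:0801.1408; S. Hollands, arXiv:0705.3340; R. Brunetti, M. D\"utsch, K. Fredenhagen and K. Rejzner, arXiv:2210.05908.
\bibitem{Fri} D. Friedan, \emph{Nonlinear models in $2+\epsilon$ dimensions}, Ann. Phys. 163 (1985) 318.
\bibitem{Pol} A. A. Tseytlin, Phys. Lett. B 178 (1986) 34; J. Polchinski, \emph{Scale and conformal invariance in quantum field theory}, Nucl. Phys. B 303 (1988) 226.
\bibitem{Kl} C. Klim\v c\'\i k, hep-th/0210095 and arXiv:1508.05832; K. Sfetsos, arXiv:1312.4560.
\bibitem{LV} S. Lacroix and B. Vicedo, \emph{Integrable $\mathcal E$-models, 4d Chern-Simons theory and affine Gaudin models. I}, arXiv:2011.13809.
\bibitem{HS} B. Hoare and F. K. Seibold, \emph{Supergravity backgrounds of the $\eta$-deformed $AdS_2\times S^2\times T^6$ and $AdS_5\times S^5$ superstrings}, arXiv:1811.07841.
\bibitem{KS2} C. Klim\v c\'\i k and P. \v Severa, \emph{Dressing cosets}, hep-th/9602162.
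\bibitem{Kl2} C. Klim\v c\'\i k, \emph{Dressing cosets and multi-parametric integrable deformations}, arXiv:1903.00439.
\bibitem{LiV} J. Liniado and B. Vicedo, \emph{Integrable degenerate $\mathcal E$-models from 4d Chern-Simons theory}, arXiv:2301.09583.
\bibitem{AAL} E. \'Alvarez, L. \'Alvarez-Gaum\'e and Y. Lozano, \emph{On non-abelian duality}, hep-th/9403155.
\end{thebibliography}
\end{document}
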